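\documentclass{amsart}
\usepackage{tikz,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\At}{At}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}
\title{Piecewise Boolean algebras and signed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Heunen stated that every piecewise Boolean domain is the poset of Boolean subalgebras of a piecewise Boolean algebra. We show that this is false as stated, and that it becomes an exact characterisation once two independent conditions are added: pairwise bounded atoms are bounded, and the covers of each atom can be signed consistently. The proof is short and self-contained, and gives the theorem of Gr\"atzer, Koh and Makkai as a special case.
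\end{abstract}
\maketitle

\section{Introduction}

Yes--no questions that can be asked together form a Boolean algebra. When not all questions can be asked together, as in quantum theory, one has many overlapping Boolean algebras instead, and these make up a \emph{piecewise} (or \emph{partial}) \emph{Boolean algebra} $P$~\cite{kochenspecker,vdbergheunen}. The pattern of overlaps is recorded by the poset $\Sub(P)$ of Boolean subalgebras of $P$. Which patterns occur?

If $P$ is itself Boolean, the answer is due to Gr\"atzer, Koh and Makkai~\cite{gkm}: the algebraic lattices in which the downset of every compact element is dual to a finite partition lattice. Heunen~\cite{heunen} replaced algebraic lattices by Scott domains, and called the resulting posets \emph{piecewise Boolean domains}. His main theorem~\cite[Theorem~9]{heunen} asserts that each of them is isomorphic to some $\Sub(P)$.

That assertion cannot be proved, because it is false: Example~\ref{ex:triangle} is a counterexample with ten elements. What we prove instead is that its conclusion holds exactly when two further conditions do (Theorem~\ref{thm:main}):
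\begin{quote}
  \emph{A poset is isomorphic to $\Sub(P)$ for a piecewise Boolean algebra $P$ if and only if it is a piecewise Boolean domain that is coherent and has a signing.}
\end{quote}
Coherence says that a set of atoms is bounded as soon as each pair in it is. A signing divides the covers of each atom into two classes, subject to a rule that involves only elements of height at most three. Neither condition implies the other.

The proof writes $P$ down at once. Its elements are $0$, $1$, and two signed copies of each atom, and a single formula orders them. Only one lemma has real content: below a compact element, this formula describes a finite Boolean algebra. By comparison, the argument in~\cite{heunen} obtains a Boolean algebra for each element from~\cite{gkm}, connects these by lifting isomorphisms of subalgebra lattices~\cite{sachs,gkm}, repairs the connecting maps, and analyses a colimit. We need none of these steps. Our only input is the correspondence between subalgebras of a finite Boolean algebra and partitions, and the theorem of~\cite{gkm} comes out as a corollary.

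Signings are adapted from earlier work. Harding, Heunen, Lindenhovius and Navara~\cite{hhln} introduced \emph{directions} to characterise the posets of Boolean subalgebras of orthoalgebras, building on~\cite{sachs,gkm,hardingnavara}. Closest to us are Harding and Lindenhovius~\cite[Section~2]{hardinglindenhovius}, who treat orthomodular posets. They reduce a direction to a two-valued labelling of the covers of an atom, combine it with a condition on triangles, and describe the order by the rule that appears as~\eqref{eq:order} below. Their proofs go through~\cite{hhln}, and hence through~\cite{sachs,gkm}. In both papers differently labelled covers must have a join, which we have to allow to fail. Our contribution consists of the counterexamples, the characterisation for piecewise Boolean algebras, and the observation that this rule can serve as a definition, from which everything else follows directly.

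Section~\ref{sec:algebras} reads the order of a Boolean algebra off its eight-element subalgebras. Section~\ref{sec:domains} gives the first counterexample and derives the two missing conditions. Section~\ref{sec:signed} proves that they suffice. Section~\ref{sec:cycles} shows that coherence alone does not, and Section~\ref{sec:future} lists some remaining questions.

\section{Piecewise Boolean algebras}\label{sec:algebras}

We use the definitions of~\cite{heunen}. Posets are nonempty, and algebras have $0 \neq 1$; the latter costs nothing, as the algebras with one and two elements have the same poset of subalgebras.

\begin{definition}
  A \emph{piecewise Boolean algebra} is a set $P$ carrying a reflexive symmetric relation $\odot$ of \emph{commeasurability}, constants $0$ and $1$, a unary operation $\neg$, and operations $\wedge$ and $\vee$ defined on commeasurable pairs. The one axiom is that each pairwise commeasurable set extends to a pairwise commeasurable set that is a Boolean algebra under these operations.

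  We write $\Sub(P)$ for the poset, under inclusion, of \emph{Boolean subalgebras}: the pairwise commeasurable subsets that contain $0$ and $1$ and are closed under $\neg,\wedge,\vee$.
\end{definition}

Finitely generated Boolean algebras are finite. The subalgebras of a finite Boolean algebra correspond to the partitions of its set of atoms, with larger subalgebras giving finer partitions. So the duals of finite partition lattices are, up to isomorphism, the lattices $\Sub(B)$ for finite Boolean algebras $B$.

The atoms of $\Sub(P)$ are the subalgebras $\gen{p}=\{0,p,\neg p,1\}$ with $p \neq 0,1$. The covers of $\gen{p}$ are the eight-element subalgebras $Y$ containing $p$. Exactly one of $p$ and $\neg p$ is an atom of such a $Y$, and we say that $Y$ \emph{splits} the other one.

\begin{definition}
  Two covers $y,y'$ of an atom $a$ in a poset are \emph{opposite} when $y \vee y'$ exists and the interval $[a,y \vee y']$ has exactly four elements.
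\end{definition}

\begin{lemma}\label{lem:split}
  Let $B$ be a Boolean algebra, and let $p,q \in B \setminus \{0,1\}$.
  \begin{enumerate}[(a)]
    \item Two covers of $\gen{p}$ in $\Sub(B)$ are opposite if and only if one splits $p$ and the other splits $\neg p$.
    \item We have $p<q$ if and only if $\gen{p} \neq \gen{q}$ and some common cover of $\gen{p}$ and $\gen{q}$ splits both $\neg p$ and $q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), let the join $Z$ of the two covers have $m$ atoms below $p$ and $n$ atoms below $\neg p$. An element of $[\gen{p},Z]$ amounts to a partition of the former atoms together with a partition of the latter. If the covers split different elements, then $m=n=2$, and the interval has four elements. If they split the same element, say $p$, then $n=1$, and the interval has two elements for $m=2$ and at least five for $m \geq 3$.

  For (b), suppose $p<q$. Then $q \neq p,\neg p$, and $p$, $\neg p \wedge q$, $\neg q$ are the atoms of a common cover that splits $\neg p$ and $q$. Conversely, if $\gen{p} \neq \gen{q}$ and a common cover splits $\neg p$ and $q$, then $p$ and $\neg q$ are distinct atoms of that cover. Hence $p \wedge \neg q=0$ and $p<q$.
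\end{proof}

\section{Piecewise Boolean domains}\label{sec:domains}

An element $k$ of a poset is \emph{compact} if every directed set whose supremum lies above $k$ has a member above $k$. We write $\down x=\{w \mid w \leq x\}$, and call a set \emph{bounded} if it has an upper bound.

\begin{definition}[{\cite[Definition~4]{heunen}}]\label{def:domain}
  A \emph{piecewise Boolean domain} is a poset $L$ in which:
  \begin{enumerate}
    \item[(1)] directed subsets have suprema;
    \item[(2)] nonempty subsets have infima;
    \item[(3)] every element is the supremum of a directed set of compact elements;
    \item[(4)] $\down k$ is dual to a finite partition lattice whenever $k$ is compact.
  \end{enumerate}
\end{definition}

We will use the following consequences freely. By~(2) there is a least element $\bot$, and every bounded set has a supremum. So joins of elements of $\down x$, and hence opposition of covers, are the same in $\down x$ as in $L$. By~(3) and~(4), an element is compact precisely when its downset is finite. In particular atoms are compact, and so is everything below a compact element. The join of finitely many atoms below $x$ is a compact element below $x$. Finally, every element is the supremum of the atoms below it: this holds for compact elements by~(4), and then for all elements by~(3).

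\begin{example}\label{ex:triangle}
  Let $T$ be the following poset, familiar from quantum logic as a loop of order three~\cite{greechie}.
  \[\begin{tikzpicture}[xscale=1.2,yscale=1,inner sep=2pt]
    \node (o) at (0,0) {$\bot$};
    \node (a1) at (-2.5,1) {$a_1$};
    \node (b3) at (-1.5,1) {$b_3$};
    \node (a2) at (-.5,1) {$a_2$};
    \node (b1) at (.5,1) {$b_1$};
    \node (a3) at (1.5,1) {$a_3$};
    \node (b2) at (2.5,1) {$b_2$};
    \node (y3) at (-1.5,2.3) {$y_3$};
    \node (y1) at (.5,2.3) {$y_1$};
    \node (y2) at (2.5,2.3) {$y_2$};
    \foreach \n in {a1,a2,a3,b1,b2,b3} \draw (o) to (\n);
    \foreach \n in {a1,b3,a2} \draw (y3) to (\n);
    \foreach \n in {a2,b1,a3} \draw (y1) to (\n);
    \foreach \n in {a3,b2,a1} \draw (y2) to (\n);
  \end{tikzpicture}\]
  Here $y_i$ covers $b_i$ and the two $a_j$ with $j \neq i$. The poset is finite and has binary meets, and each principal downset is dual to the partition lattice of a set of one, two or three points. So $T$ is a piecewise Boolean domain.

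  Suppose $T \cong \Sub(P)$, with $a_i$ corresponding to $\gen{p_i}$. Any two of the $a_i$ are bounded, so $p_1,p_2,p_3$ are pairwise commeasurable, and therefore lie in one Boolean subalgebra. But $\{a_1,a_2,a_3\}$ is not bounded in $T$. Thus $T$ is a counterexample to~\cite[Theorem~9]{heunen}.
\end{example}

The example suggests the first missing condition, and Lemma~\ref{lem:split}(a) the second.

\begin{definition}
  A piecewise Boolean domain is \emph{coherent} when every set of pairwise bounded atoms is bounded. A \emph{signing} assigns a sign $\sigma(a,y) \in \{+,-\}$ to each atom $a$ and each cover $y$ of $a$, in such a way that
  \[
    \sigma(a,y) \neq \sigma(a,y') \quad\iff\quad y \text{ and } y' \text{ are opposite}
  \]
  whenever $y$ and $y'$ are covers of $a$ with a common upper bound.
\end{definition}

A signing should not be confused with an orientation in the sense of~\cite{heunen}, which always exists. In the next proposition, properties (1)--(4) are known~\cite{vdbergheunen,heunen}.

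\begin{proposition}\label{prop:necessary}
  For every piecewise Boolean algebra $P$, the poset $\Sub(P)$ is a coherent piecewise Boolean domain that has a signing.
\end{proposition}
\begin{proof}
  Directed unions and nonempty intersections of Boolean subalgebras are Boolean subalgebras, which gives (1) and (2). Each Boolean subalgebra is the directed union of its finite subalgebras. So the compact elements are the finite ones, and (3) and (4) follow.

  If atoms $\gen{p_i}$ are pairwise bounded, then the $p_i$ are pairwise commeasurable and lie in one Boolean subalgebra. This is coherence. Finally, choose a generator $p_a$ of each atom $a$, and let $\sigma(a,Y)$ be $+$ if $Y$ splits $p_a$, and $-$ otherwise. Lemma~\ref{lem:split}(a), applied inside a common upper bound of two covers, shows that $\sigma$ is a signing.
\end{proof}

\section{Signed domains}\label{sec:signed}

Fix a piecewise Boolean domain $L$ with a signing $\sigma$, and let $\At(L)$ be its set of atoms. For $x \in L$, put
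\[
  P=\{0,1\} \sqcup \big(\At(L) \times \{+,-\}\big),
  \qquad
  P_x=\{0,1\} \cup \{(a,s) \in P \mid a \leq x\}.
\]
Let $\neg$ exchange $0$ with $1$, and $(a,s)$ with $(a,-s)$. Think of $(a,s)$ as the element that is split by the covers of $a$ of sign $s$. Lemma~\ref{lem:split}(b) then dictates the order. We write $p \sqsubseteq q$ if $p=0$, or $q=1$, or $p=q$, or if $p=(a,s)$ and $q=(b,t)$ where
\begin{equation}\label{eq:order}\tag{$*$}
  a \neq b \text{ have a common cover } y \text{ with } \sigma(a,y)=-s \text{ and } \sigma(b,y)=t.
\end{equation}
This relation need not be transitive on the whole of $P$.

\begin{lemma}\label{lem:finite}
  If $x$ is compact, then $(P_x,\sqsubseteq)$ is a Boolean algebra with bounds $0,1$ and complement $\neg$, and its subalgebras are precisely the sets $P_w$ for $w \leq x$.
\end{lemma}
\begin{proof}
  By~(4) we may identify $\down x$ with $\Sub(B)$ for a finite Boolean algebra $B$. Consider an atom $a=\gen{p}$ below $x$. By Lemma~\ref{lem:split}(a) and the definition of a signing, two covers of $a$ below $x$ have the same sign exactly when they split the same element. So we can label $p$ and $\neg p$ by $(a,+)$ and $(a,-)$, in some order, such that
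  \[
    \text{each cover } y \leq x \text{ of } a \text{ splits the element labelled } (a,\sigma(a,y)).
  \]
  Indeed, if this holds for one such cover it holds for all, and if there is none then either order will do.

  Every element of $B \setminus \{0,1\}$ lies in exactly one atom of $\Sub(B)$. Hence the labels define a bijection $B \to P_x$ that preserves $0$, $1$ and $\neg$, and carries each subalgebra $w$ of $B$ onto $P_w$.

  It remains to see that this bijection turns $\leq$ into $\sqsubseteq$. Let $p$ and $q$ have labels $(a,s)$ and $(b,t)$. If $a \neq b$, a common cover of $a$ and $b$ must be $a \vee b$, and so lies below $x$. Therefore~\eqref{eq:order} says that $\gen{p} \neq \gen{q}$ have a common cover in $\Sub(B)$ that splits $\neg p$ and $q$. By Lemma~\ref{lem:split}(b), this means $p<q$.
\end{proof}

The choices in this proof leave no trace, because $\sqsubseteq$ was defined beforehand. That is why the algebras $P_x$ fit together without any adjustment. Declare $p \odot q$ when $p$ and $q$ lie in a common $P_x$.

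\begin{lemma}\label{lem:glue}
  The meets and joins of the Boolean algebras of Lemma~\ref{lem:finite} combine into operations $\wedge,\vee \colon \odot \to P$, under which $P_x$ is a Boolean algebra for every $x \in L$.
\end{lemma}
\begin{proof}
  Let $k$ and $k'$ be compact. By Lemma~\ref{lem:finite}, the set $P_k \cap P_{k'}=P_{k \wedge k'}$ is a subalgebra of both $P_k$ and $P_{k'}$. It inherits the same order $\sqsubseteq$ from both, and hence the same meets and joins. So the operations agree on overlaps.

  For arbitrary $x$, each finite subset of $P_x$ lies in $P_k$ for some compact $k \leq x$. Hence the operations are defined on all pairs from $P_x$, take values in $P_x$, and satisfy the Boolean identities there.
\end{proof}

Coherence has played no part so far. It supplies the last step.

\begin{theorem}\label{thm:main}
  A poset is isomorphic to $\Sub(P)$ for a piecewise Boolean algebra $P$ if and only if it is a coherent piecewise Boolean domain that has a signing.
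\end{theorem}
\begin{proof}
  Necessity is Proposition~\ref{prop:necessary}. For sufficiency, let $L$ be coherent with signing $\sigma$, and construct $P$ as above. The relation $\odot$ is reflexive and symmetric. If $A \subseteq P$ is pairwise commeasurable, then the atoms occurring in $A$ are pairwise bounded, so by coherence $A \subseteq P_x$ for some $x$. By Lemma~\ref{lem:glue}, then, $P$ is a piecewise Boolean algebra, and $x \mapsto P_x$ is a map $L \to \Sub(P)$. It is an order embedding, because every element of $L$ is the supremum of the atoms below it.

  To see that it is surjective, let $C \in \Sub(P)$. As just shown, $C \subseteq P_x$ for some $x$. Each finite subalgebra of $C$ therefore lies in $P_k$ for a compact $k$, and so equals some $P_w$ by Lemma~\ref{lem:finite}. The finite subalgebras of $C$ are directed, so these $w$ form a directed set $D \subseteq L$. Since atoms are compact, $P_{\bigvee D}=\bigcup_{w \in D} P_w=C$.
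\end{proof}

In the presence of a greatest element, both extra conditions are automatic.

\begin{corollary}[\cite{gkm}]\label{cor:gkm}
  A piecewise Boolean domain with a greatest element $\top$ is isomorphic to $\Sub(B)$ for a Boolean algebra $B$.
\end{corollary}
\begin{proof}
  Coherence is trivial. For each atom $a \neq \top$ that has a cover, choose one, $y_a$, and let $\sigma(a,y)$ be $-$ if $y$ is opposite to $y_a$, and $+$ otherwise. A cover of $a$ is a join of two atoms, so for covers $y,y'$ of $a$ the element $k=y_a \vee y \vee y'$ is compact. Lemma~\ref{lem:split}(a), applied to $\down k$, shows that $y$ and $y'$ are opposite if and only if exactly one of them is opposite to $y_a$. So $\sigma$ is a signing. The algebra $P$ in the proof of Theorem~\ref{thm:main} equals $P_\top$, which is Boolean.
\end{proof}

\section{Odd cycles}\label{sec:cycles}

The poset $T$ of Example~\ref{ex:triangle} is not coherent, but any assignment of signs is a signing of it, since no two distinct covers of an atom are bounded. We now show that the reverse can also happen. The obstruction is an unbalanced cycle in the sense of signed graphs~\cite{harary}, and it can be arbitrarily long.

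\begin{proposition}\label{prop:cycle}
  For every odd $n \geq 5$ there is a finite coherent piecewise Boolean domain $L_n$ with $n$ maximal elements such that:
  \begin{enumerate}[(a)]
    \item $L_n$ has no signing, and hence is not of the form $\Sub(P)$;
    \item the downset generated by any nonempty proper subset of the maximal elements is of the form $\Sub(P)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $M$ be the lattice of partitions of $\{1,2,3,4\}$, with finer partitions higher. The atom $a=12/34$ has just two covers, $u=1/2/34$ and $v=12/3/4$. They are opposite, and $\down u \cap \down v=\{\bot,a\}$. The permutation $(13)(24)$ induces an isomorphism $\down v \to \down u$ that fixes $a$. Take copies $M_i$ of $M$ for $i \in \mathbb{Z}/n$, and form $L_n$ by identifying $\down v_i$ with $\down u_{i+1}$ along this isomorphism. All copies of $\bot$ become one element, as do all copies of $a$, and any other element is identified with at most one further element. Thus $M_i \cap M_{i+1}=\down v_i$, while distinct nonconsecutive copies meet in $\down a$.

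  Any two copies overlap in a principal downset of both, on which their orders agree. So the union of the orders is a partial order, in which each $M_i$ is a principal downset. If $x \in M_i$ and $x' \in M_j$, with $M_i \cap M_j=\down w$, then the meet of $x$ and $x'$ is $(x \wedge w) \wedge (x' \wedge w)$. Being finite, $L_n$ is therefore a piecewise Boolean domain.

  For an atom $b$, let $I(b)=\{i \mid b \in M_i\}$. A set of atoms is bounded precisely when their sets $I(b)$ have a common point. Now $I(a)=\mathbb{Z}/n$, and every other $I(b)$ is a vertex or an edge of the $n$-cycle. In a graph without triangles, pairwise intersecting vertices and edges share a vertex. So $L_n$ is coherent.

  The covers $u_i$ and $u_{i+1}=v_i$ of $a$ are opposite, so a signing would satisfy $\sigma(a,u_{i+1})=-\sigma(a,u_i)$ for all $i$. This is impossible for odd $n$, which proves~(a).

  For (b), let $S$ be a nonempty proper subset of $\mathbb{Z}/n$. The downset $\bigcup_{i \in S} M_i$ is a piecewise Boolean domain, and is coherent by the same argument applied to the sets $I(b) \cap S$. Each $M_i$ has a signing by Proposition~\ref{prop:necessary}, which remains a signing if we reverse all signs at one atom. For a fixed atom $b$, the set $I(b) \cap S$ is a disjoint union of paths in the cycle. Two distinct copies share a cover of $b$ only if they are consecutive, and then they share only one. So, moving along each path, we can reverse signs at $b$ to make the signings agree on overlaps. Any bounded pair of covers lies in one $M_i$, so the result is a signing, and Theorem~\ref{thm:main} applies.
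\end{proof}

\begin{remark}
  The two counterexamples correspond to two gaps in~\cite{heunen}. The proof of Lemma~7(b) there fixes one cover $y$ of an atom and adjusts the embeddings into those $y'$ for which $y \vee y'$ exists. It does not check consistency around cycles, which fails in $L_n$. The proof of Lemma~8 there assumes that each Boolean subalgebra of the colimit comes from a single element of the domain, which fails for $T$.
\end{remark}

\begin{remark}\label{rem:nonunique}
  The signing affects the algebra. Let $L$ consist of two copies $\down y$ and $\down y'$ of the subalgebra lattice of an eight-element Boolean algebra, sharing only $\bot$ and one atom $a$. It is coherent, and any assignment of signs is a signing. The two maximal Boolean subalgebras $P_y$ and $P_{y'}$ have an atom in common if $\sigma(a,y)=\sigma(a,y')$, and not otherwise. So nonisomorphic piecewise Boolean algebras can have isomorphic domains. In particular, the theorem of Harding and Navara~\cite{hardingnavara} that $\Sub(P)$ determines an orthomodular lattice $P$ does not extend to the generality in which~\cite[Theorem~3]{heunen} quotes it.
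\end{remark}

\section{Future work}\label{sec:future}

Two questions are left open here.

\begin{itemize}
  \item We have only treated objects. The categorical equivalences in~\cite[Sections~5 and~6]{heunen} are stated for all piecewise Boolean domains, and so need to be revisited. By Remark~\ref{rem:nonunique}, a signing should be part of the data. Which maps between signed domains correspond to morphisms of piecewise Boolean algebras?

  \item Proposition~\ref{prop:cycle} shows that the existence of a signing cannot be decided by inspecting a bounded number of maximal elements at a time. Corollary~\ref{cor:gkm} shows that a greatest element guarantees it. Which weaker natural conditions on a domain do so too?
\end{itemize}

\end{document}
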